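\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\Sp}{\mathbb S}
\newcommand{\K}{\mathcal K}
\newcommand{\ep}{\varepsilon}
\newcommand{\pv}{\mathrm{p.v.}\!}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[Nonlocal minimal surfaces as $s\to0^+$]{Nonlocal minimal surfaces as $s\to 0^+$\\ and nodal sets of bounded harmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
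We describe the minimizers of the fractional $s$-perimeter as $s\to0^+$ on an arbitrary complete Riemannian manifold. Every sequence of minimizers produces a bounded harmonic function. Unless this function vanishes identically, the nonlocal minimal surfaces converge to its nodal set. Away from its critical points they have no singularities and converge in $C^1$, in every dimension. The main tool is an improvement of flatness theorem whose constants do not degenerate as $s\to0^+$.

As an application, for generic smooth boundaries and small $s$, the fractional asymptotic Plateau problem in $\HH^n$ has exactly one solution, and this solution is regular, for every $n\ge3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the shape of the sets that minimize the fractional $s$-perimeter on a complete Riemannian manifold $(M,g)$ when $s$ is small. The analysis rests on one function attached to a measurable set $E\subset M$, which we call its \emph{far field}:
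\begin{equation}\label{far}
h_{s,E}:=c_s\int_1^\infty e^{t\Delta}u_E\,\frac{dt}{t^{1+s/2}},\qquad u_E:=\chi_E-\chi_{E^c},\qquad c_s:=\frac{s/2}{\Gamma(1-s/2)}.
\end{equation}
It comes from the long-time part of the kernel
\[
\K_s(x,y):=c_s\int_0^\infty H_M(x,y,t)\,\frac{dt}{t^{1+s/2}}
\]
that defines the fractional perimeter, where $H_M$ is the heat kernel.

Caselli and Gennaioli \cite{CG} proved that, on a manifold of infinite volume, the heat density
\[
\theta_E(p):=\lim_{s\to0^+}\int_{E\setminus B_1(p)}\K_s(p,y)\,d\mu(y)
\]
is a bounded harmonic function whenever it exists, and that $\theta_M=\lim_{t\to\infty}e^{t\Delta}1$. They used it to compute the limit of the \emph{energy} of a fixed set. We show that it also determines the \emph{minimizers}, including their regularity.

\subsection{Main results}

Throughout, $M$ is complete and connected, of dimension $n\ge2$. No curvature bound is assumed. We use the formula $\theta_M=\lim_{t\to\infty}e^{t\Delta}1$ as a definition when the volume is finite. Minimizing sets are defined in Definition \ref{defmin}.

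\begin{theorem}[Convergence to a nodal set]\label{main1}
Let $\Omega\subset M$ be open, let $s_k\to0^+$, and let $E_k$ be $s_k$-minimizing in $\Omega$. Along a subsequence, $h_k:=h_{s_k,E_k}$ converges in $C^\infty_{\rm loc}(M)$ to a harmonic function $h$ with $|h|\le\theta_M$. Assume that $h\not\equiv0$.
\begin{itemize}
\item[(i)] Every compact subset of $\Omega\cap\{h>0\}$ is eventually contained in $E_k$, and every compact subset of $\Omega\cap\{h<0\}$ in $E_k^c$. Moreover $\partial E_k\to\{h=0\}$ locally in $\Omega$, in the Hausdorff sense.
\item[(ii)] Let $Q\subset\Omega$ be a compact set disjoint from $\{h=|\nabla h|=0\}$. For large $k$, the set $\partial E_k$ is a $C^{1,1/4}$ hypersurface near each of its points in $Q$. If $\nu_k$ is the inner normal, then
\[
\sup_{\partial E_k\cap Q}\Big|\nu_k-\frac{\nabla h}{|\nabla h|}\Big|\to0,\qquad \sup_{\partial E_k\cap Q}|h_k|\le Cs_k .
\]
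\end{itemize}
If $\mu(M)=+\infty$, the sets $E_k$ agree with a set $E_0$ outside a fixed bounded region, and $\theta_{E_0}$ exists, then no subsequence is needed and
\[
h=2\theta_{E_0}-\theta_M .
\]
\end{theorem}

By (i) and (ii), near a regular zero of $h$ each gradient line of $h$ crosses $\partial E_k$ exactly once. So $\partial E_k$ is a single graph over the nodal set, and it converges in $C^1$. The excluded set $\{h=|\nabla h|=0\}$ has Hausdorff dimension at most $n-2$ \cite{HS}. It is empty when $0$ is a regular value of $h$.

Part (ii) has no restriction on the dimension. This should be compared with the result of Palatucci \cite{Pal}: in $\R^7$ there is a singular minimizing cone for every small $s$.

The next result says that all the limits allowed by Theorem \ref{main1} occur.

\begin{theorem}\label{main2}
Let $\mu(M)=+\infty$, let $\Omega\subset M$ be bounded and open, and let $h$ be harmonic on $M$ with $|h|\le\theta_M$. Then there are sets $E_s$, $s$-minimizing in $\Omega$, such that $h_{s,E_s}\to h$ as $s\to0^+$.
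\end{theorem}

In $\R^n$ the function $h$ is constant, and Theorem \ref{main1} says that minimizers are locally empty or full. This is the interior form of the complete stickiness found by Bucur, Lombardini and Valdinoci \cite{BLV}. The two theorems above identify the manifolds on which that phenomenon takes place.

\begin{corollary}\label{liouville}
Let $M$ be stochastically complete with $\mu(M)=+\infty$. Then $M$ has the $L^\infty$-Liouville property if and only if, for every sequence as in Theorem \ref{main1} with $h\not\equiv0$, the boundaries $\partial E_k$ leave every compact subset of $\Omega$.
\end{corollary}

The regularity in Theorem \ref{main1} comes from the following estimate. Its point is that the constants do not depend on $s$.

\begin{theorem}[Uniform $\ep$-regularity]\label{main3}
Let $Q\subset M$ be compact, $\Lambda\ge1$ and $\delta\in(0,1)$. There are $\ep,r_*,C>0$, depending only on $M,Q,\Lambda,\delta$, with the following property. Let $s\in(0,1/8]$, $p\in Q$, $r\le r_*$, and let $E$ be $s$-minimizing in $B_{4r}(p)$, with
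\[
r|\nabla h_{s,E}|\le\Lambda s\quad\text{in }B_{4r}(p).
\]
Assume that, in normal coordinates at $p$ and for some unit vector $\nu$,
\[
u_E(x)=\sign(x\cdot\nu)\quad\text{for a.e. }x\in B_{4r}\text{ with }|x\cdot\nu|>\ep r .
\]
Then $\partial E\cap B_r(p)$ is a $C^{1,1/4}$ hypersurface. Its inner normal differs from $\nu$ by at most $\delta$ and has $C^{0,1/4}$ seminorm at most $Cr^{-1/4}$.
\end{theorem}

The condition on $h_{s,E}$ always holds at the scale $r=s$, for some $\Lambda=\Lambda(M,Q)$. In $\R^n$ it holds at unit scale, because $|\nabla e^{t\Delta}u_E|\le Ct^{-1/2}$. Caffarelli and Valdinoci \cite{CV} proved that the Euclidean flatness threshold is uniform for $s\in[s_\circ,1)$, for each $s_\circ>0$. Together with Theorem \ref{main3}, this gives one threshold for all $s\in(0,1)$.

Our last theorem is global. Let $\HH^n$ be the Poincar\'e ball, and let $A\subset\Sp^{n-1}$ be a nonempty open set with nonempty smooth boundary. We say that $E\subset\HH^n$ \emph{spans} $A$ if $u_E=1$ in a Euclidean neighborhood of each point of $A$, and $u_E=-1$ in a Euclidean neighborhood of each point of $\Sp^{n-1}\setminus\overline A$. Let $h_A$ be the harmonic extension of $\chi_A-\chi_{A^c}$ to $\HH^n$. We call $A$ \emph{nondegenerate} if $0$ is a regular value of $h_A$.

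\begin{theorem}[Asymptotic Plateau problem]\label{main4}
Let $n\ge3$.
\begin{itemize}
\item[(i)] If $A$ is nondegenerate, there is $s_A>0$ such that for every $s<s_A$ exactly one $s$-minimizing set $E_s\subset\HH^n$ spans $A$. Its boundary is a $C^{1,1/4}$ hypersurface. It is a graph over $\{h_A=0\}$ along the gradient lines of $h_A$, of height at most $Cs$. In particular it is isotopic to $\{h_A=0\}$.
\item[(ii)] Nondegeneracy is generic. If $\psi\in C^\infty(\Sp^{n-1})$ and $I\subset\psi(\Sp^{n-1})$ is an open interval of regular values, then $\{\psi>\lambda\}$ is nondegenerate for a.e.\ $\lambda\in I$.
\end{itemize}
\end{theorem}

For the classical perimeter, the asymptotic Plateau problem was solved by Anderson \cite{And}. In high dimension, area minimizers are regular only outside a singular set, and removing that set by a generic perturbation is a hard problem; see \cite{CMSW} for ambient dimension $11$. Theorem \ref{main4} gives generic regularity and uniqueness in all dimensions at the other end of the range of $s$.

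\begin{remark}
Three things are not proved here. We do not describe $\partial E_k$ near critical zeros of $h$, beyond Theorem \ref{main1}(i). In the balanced case $h\equiv0$, which contains the Euclidean minimizing cones, only Theorem \ref{main3} gives information; in particular we do not find the first dimension in which singular cones exist for small $s$. Finally, the threshold $s_A$ depends on $A$.
\end{remark}

\subsection{Nonlocal minimal surfaces on Riemannian manifolds}

For a kernel $N$ and measurable sets $A,B$ we write $N(A,B):=\int_A\int_BN\,d\mu\,d\mu$. Following \cite{CFS,CG}, the $s$-perimeter of $E$ in a bounded open set $U$ is
\[
\tfrac12P_s(E,U):=\K_s(E\cap U,E^c)+\K_s(E\setminus U,E^c\cap U).
\]

\begin{definition}\label{defmin}
A set $E$ is \emph{$s$-minimizing in $\Omega$} if, for every open $U\Subset\Omega$, we have $P_s(E,U)<\infty$ and $P_s(E,U)\le P_s(F,U)$ for all $F$ with $F\setminus U=E\setminus U$.
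\end{definition}

Sets are considered up to null sets. By $\overline E$ we mean the support of the measure $\chi_E\mu$, and $\partial E:=\overline E\cap\overline{E^c}$. The complement of a minimizing set is minimizing. Comparing $E$ with $E\cup G$ gives
\begin{equation}\label{super}
\K_s(G,E)\le\K_s(G,E^c\setminus G)\qquad\text{for all }G\subset E^c,\ G\Subset\Omega .
\end{equation}

Nonlocal minimal surfaces were introduced by Caffarelli, Roquejoffre and Savin \cite{CRS}, who proved improvement of flatness for each fixed $s$. On manifolds, and again for fixed $s$, see \cite{CFS,Moy}. The limit of the Euclidean energy as $s\to0^+$ was found in \cite{DFPV}. Minimizers with prescribed exterior datum in this regime are studied in \cite{BLV} and in the recent work \cite{DPPP}. Stable cones are flat for small $s$ in $\R^2$ \cite{Cas} and in $\R^3$ \cite{Ts}.

Several of our tools are borrowed. Lemma \ref{calib} adapts the nonlocal calibrations of Cabr\'e \cite{Cab} and Pagliari \cite{Pag}. The multiscale compactness scheme behind Theorem \ref{main3} is that of \cite{CRS}, and we use upper and lower limits in the manner of Barles and Perthame \cite{BP}.

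The obstacle to a uniform estimate is that the tail of $|z|^{-n-s}$ has mass of order $1/s$, so that the contribution of the large scales is not small. We keep this contribution as an unknown constant in the equation, and estimate only its derivatives. We also replace the Harnack inequality of \cite{CRS} by a comparison argument for the limit equation.

Section \ref{s2} splits $\K_s$ into a model kernel, a remainder and a long-time part. Section \ref{s3} proves Theorems \ref{main1}, \ref{main2} and \ref{main3}, and Section \ref{s4} proves Theorem \ref{main4}. The Appendix contains the proofs of the kernel estimate and of the improvement of flatness.

From now on $s\in(0,1/8]$, and constants $C$ do not depend on $s$ or $E$.

\section{The heat kernel at long and short times}\label{s2}

\begin{lemma}\label{long}
The functions $h_{s,E}$ are bounded in $C^j(Q)$ for every $j$ and every compact $Q$, uniformly in $s$ and $E$. Every limit $h$ of these functions as $s\to0^+$ is harmonic and satisfies $|h|\le\theta_M$.

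If $\mu(M)=+\infty$, then $c_s\int_1^\infty e^{t\Delta}\chi_B\,t^{-1-s/2}dt\to0$ pointwise for every bounded $B$. If in addition $\theta_{E_0}$ exists and $E_s=E_0$ outside $B$, then $h_{s,E_s}\to2\theta_{E_0}-\theta_M$.
\end{lemma}

\begin{proof}
The measure $c_st^{-1-s/2}dt$ on $(1,\infty)$ has mass $1/\Gamma(1-s/2)\le1$. As $s\to0^+$ this mass tends to $1$ and escapes to $t=\infty$. Interior parabolic estimates give the $C^j$ bounds, and $|e^{t\Delta}u_E|\le e^{t\Delta}1$ gives $|h|\le\theta_M$. Integrating by parts in $t$,
\[
\Delta h_{s,E}=c_s\Big(-e^{\Delta}u_E+(1+s/2)\int_1^\infty e^{t\Delta}u_E\,\frac{dt}{t^{2+s/2}}\Big),
\]
so $|\Delta h_{s,E}|\le2c_s\to0$.

If $\mu(M)=+\infty$, then $H_M(x,y,t)\to0$ as $t\to\infty$, uniformly on bounded sets \cite[Section 2]{CG}. This gives the statement on $B$. Also $e^{t\Delta}\chi_{M\setminus B_1(p)}(p)\le Ct$ for $t\le1$ (see Section \ref{a1}), so these times contribute $O(s)$ to the integral defining $\theta_{E_0}(p)$. Hence $c_s\int_1^\infty e^{t\Delta}\chi_{E_s}\,t^{-1-s/2}dt\to\theta_{E_0}$, and the last claim follows from $u_{E}=2\chi_{E}-1$.
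\end{proof}

Fix a smooth nonincreasing function $\eta:[0,\infty)\to[0,1]$, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. Given a compact set $Q$, let $\rho>0$ be any number such that the balls of radius $10\rho$ centered near $Q$ are convex normal balls. With $d=d(x,y)$, define
\[
k_s(x,y):=\frac{\eta(d/\rho)}{d^{n+s}},\qquad T_s(x,y):=c_s\int_1^\infty H_M(x,y,t)\,\frac{dt}{t^{1+s/2}},\qquad \beta_s:=\frac{s\,2^{s-1}\Gamma(\frac{n+s}2)}{\pi^{n/2}\Gamma(1-s/2)} .
\]
Note that $\beta_s$ and $c_s$ are both comparable to $s$.

\begin{lemma}\label{split}
Define $R_s$ by $\K_s=\beta_s(k_s+R_s)+T_s$. For $x$ in a neighborhood of $Q$,
\[
\int_M\big(|R_s(x,y)|+|\nabla_xR_s(x,y)|\big)\,d\mu(y)\le C(Q,\rho).
\]
\end{lemma}

The proof is in Section \ref{a1}. We define the \emph{forcing term}
\begin{equation}\label{forcing}
F_E:=\frac{h_{s,E}}{\beta_s}+b_E,\qquad b_E(x):=\int_MR_s(x,y)u_E(y)\,d\mu(y).
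\end{equation}
By Lemma \ref{split}, $b_E$ is bounded and Lipschitz on $Q$, uniformly in $s$ and $E$.

We will also use an elementary bound. Let $x\in Q$ and $r\le\rho$, and suppose that $\nabla\varphi(x)\ne0$ and $|\nabla^2\varphi|\le L|\nabla\varphi(x)|$ in $B_r(x)$. Then
\begin{equation}\label{odd}
\Big|\int_{\tau<d(x,y)<r}\sign\big(\varphi(y)-\varphi(x)\big)\,k_s(x,y)\,d\mu(y)\Big|\le C(1+L)r^{1-s}\qquad(0<\tau<r).
\end{equation}
Indeed, in normal coordinates $z$ at $x$ we have $d\mu=(1+O(|z|^2))dz$. With $\nu=\nabla\varphi(x)/|\nabla\varphi(x)|$, the sign in \eqref{odd} equals the odd function $\sign(z\cdot\nu)$ outside $\{|z\cdot\nu|\le L|z|^2\}$.

\section{Proof of the main results}\label{s3}

\subsection{Consequences of minimality}

\begin{lemma}\label{calib}
Let $E$ be $s$-minimizing in $\Omega$, and let $G\subset Q\setminus E$ satisfy $G\Subset\Omega$ and $k_s(G,G^c)<\infty$. Let $r\le\rho$, and let $\xi:M\times M\to[-1,1]$ be measurable and antisymmetric. Assume that
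\begin{itemize}
\item[(a)] $\xi(x,y)=-1$ whenever $x\in G$, $y\in E^c\setminus G$ and $d(x,y)<r$;
\item[(b)] $\big|\int_{\tau<d(x,y)<r}\xi(x,y)k_s(x,y)\,d\mu(y)\big|\le m$ for all $x\in G$ and $\tau\in(0,r)$.
\end{itemize}
Then, with $\omega(G):=\sup_{x\in G}\int_G|R_s(x,y)|\,d\mu(y)$,
\[
\int_G\Big(F_E(x)+\int_{d(x,y)\ge r}u_E(y)k_s(x,y)\,d\mu(y)\Big)d\mu(x)\le\big(m+\omega(G)\big)\mu(G).
\]
\end{lemma}

\begin{proof}
Inequality \eqref{super} says that $\int_G\int_{G^c}u_E(y)\K_s(x,y)\le0$, and this integral converges absolutely. We split the kernel by Lemma \ref{split}. Since $u_E=-1$ on $G$,
\[
\int_G\int_{G^c}u_ET_s\ge\int_Gh_{s,E},\qquad \int_G\int_{G^c}u_ER_s\ge\int_Gb_E-\omega(G)\mu(G).
\]
For the same reason, the part of $\int_G\int_{G^c}u_Ek_s$ where $d\ge r$ is at least $\int_G\int_{d\ge r}u_Ek_s$.

On the part of $G\times G^c$ where $d<r$, assumption (a) gives $u_E(y)\ge\xi(x,y)$. By antisymmetry and (b),
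\[
\int_G\int_{G^c}\chi_{\{\tau<d<r\}}\,\xi k_s=\int_G\int_M\chi_{\{\tau<d<r\}}\,\xi k_s\ge-m\,\mu(G).
\]
Let $\tau\to0$ and add the four estimates.
\end{proof}

In both applications below, $G=B\setminus E$ for a ball $B$. Then $k_s(G,G^c)\le k_s(G,E)+k_s(B,B^c)$, which is finite.

\begin{proposition}\label{clean}
Let $Q\subset\Omega$ be compact. There are $C_*,s_*>0$ such that, for $s\le s_*$ and $E$ $s$-minimizing in $\Omega$,
\[
h_{s,E}\le C_*s\log(1/s)\ \text{ on }\overline{E^c}\cap Q,\qquad h_{s,E}\ge-C_*s\log(1/s)\ \text{ on }\overline{E}\cap Q .
\]
\end{proposition}

\begin{proof}
By symmetry we only prove the first bound. Let $p\in\overline{E^c}\cap Q$, so that $G:=B_s(p)\setminus E$ has positive measure. Take a cutoff $0\le\zeta\le1$ with $\zeta=0$ on $B_{s/2}(p)$, $\zeta=1$ outside $B_{3s/4}(p)$, and $|\nabla\zeta|\le8/s$. We apply Lemma \ref{calib}, on a slightly larger compact set, with
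\[
r=s/8,\qquad \xi(x,y)=\zeta(x)\zeta(y)\sign\big(d(x,p)-d(y,p)\big).
\]

In the situation of (a) we have $y\notin B_s(p)$. Hence $\zeta(x)=\zeta(y)=1$ and $\xi=-1$. For (b), use \eqref{odd} with $\varphi=-d(\cdot,p)$ and $L=C/s$, together with the Lipschitz bound on $\zeta$. This gives $m\le Cs^{-s}\le C$.

Next, $\omega(G)\le C$ and $\int_{d\ge r}k_s\le Cs^{-s}\log(1/s)$. On $B_s(p)$ we have $F_E\ge h_{s,E}(p)/\beta_s-C$, by Lemma \ref{long}. So Lemma \ref{calib} gives $h_{s,E}(p)/\beta_s\le C\log(1/s)$.
\end{proof}

\begin{lemma}[Euler--Lagrange inequalities]\label{EL}
Let $E$ be $s$-minimizing in $\Omega$ and $x_0\in\partial E\cap\Omega\cap Q$. If $E$ contains a ball with $x_0$ on its boundary, then
\[
\limsup_{r\to0}\int_{d(x_0,y)\ge r}u_E(y)k_s(x_0,y)\,d\mu(y)+F_E(x_0)\le0 .
\]
If $E^c$ contains such a ball, the corresponding $\liminf$ is nonnegative.
\end{lemma}

\begin{proof}
Choose a smaller tangent ball $B_\varrho(q)$ whose closure meets the boundary of the given ball only at $x_0$. The sets $G_\delta:=B_{\varrho+\delta}(q)\setminus E$ have positive measure and shrink to $x_0$ as $\delta\to0$. For $r<\varrho/4$, apply Lemma \ref{calib} with $\xi(x,y)=\sign(d(x,q)-d(y,q))$. By \eqref{odd} we can take $m=C_\varrho r^{1-s}$. By Lemma \ref{split},
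\[
\omega(G_\delta)\le\int_{G_\delta}|R_s(x_0,y)|\,d\mu(y)+C\sup_{G_\delta}d(\cdot,x_0)\to0 .
\]
Divide by $\mu(G_\delta)$, let $\delta\to0$, and then let $r\to0$. The second statement is the first one for $E^c$.
\end{proof}

\subsection{Uniform regularity}

We first state the Euclidean result to which Theorem \ref{main3} reduces. Set $\alpha:=1/4$. Let $\mathsf A$ be a field of symmetric matrices on $B_1\subset\R^n$, with $\mathsf A(0)=I$ and Lipschitz constant at most $1/10$. Define
\[
a(x,z):=\eta(|\mathsf A(x)z|)\,\frac{\det\mathsf A(x)}{|\mathsf A(x)z|^{n+s}} .
\]
We say that $E\subset\R^n$ \emph{solves the equation with right-hand side $f$} if
\begin{equation}\label{eq}
\limsup_{\tau\to0}\int_{|\mathsf A(x)z|>\tau}u_E(x+z)\,a(x,z)\,dz\le f(x)
\end{equation}
at every $x\in\partial E\cap B_1$ touched by a ball contained in $E$, and if the reverse inequality holds for the $\liminf$ at every such point touched by a ball contained in $E^c$.

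We say that $E$ is \emph{flat at scale $\varrho$} if, for some unit vector $\nu_\varrho$,
\[
u_E(x)=\sign(x\cdot\nu_\varrho)\quad\text{a.e. in }B_\varrho\cap\{|x\cdot\nu_\varrho|>\varrho^{1+\alpha}\}.
\]
If $E$ is flat at scales $\varrho$ and $2\varrho$, then $|\nu_\varrho-\nu_{2\varrho}|\le C\varrho^\alpha$.

\begin{proposition}\label{flat}
For every $\Lambda$ there is $j_0=j_0(n,\Lambda)$ such that the following holds for all $s\in(0,1/8]$. Let $E$ solve the equation with a right-hand side satisfying $[f]_{C^{0,1/2}(B_1)}\le\Lambda$, and let $0\in\partial E$. If $j\ge j_0$ and $E$ is flat at the scales $1,2^{-1},\dots,2^{-j}$, then $E$ is flat at scale $2^{-j-1}$.
\end{proposition}

No bound on $f(0)$ is assumed. The proof is in Section \ref{a2}.

\begin{proof}[Proof of Theorem \ref{main3}]
Let $x_0\in\partial E\cap B_{2r}(p)$. Use normal coordinates at $x_0$ for the metric $r^{-2}g$, and let $\mathsf A$ be the square root of the matrix of this metric. If $r_*$ is small, $\mathsf A$ satisfies the assumptions above. We claim that $E$ solves the equation with $[f]_{C^{0,1/2}}\le C\Lambda$.

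Multiply the inequalities of Lemma \ref{EL} by $r^s$, and let $d$ now denote the rescaled distance. The term $r^sF_E$ has Lipschitz constant at most $C\Lambda$ in the new coordinates, by \eqref{forcing} and the hypothesis on $\nabla h_{s,E}$. The kernel becomes
\[
\eta(d)\,d^{-n-s}+\big(\eta(rd/\rho)-\eta(d)\big)d^{-n-s}.
\]
The second summand vanishes for $d\le1/2$ and has gradient at most $Cd^{-n-s-1}$. It therefore contributes a function of $x$ with bounded Lipschitz constant.

The first summand, multiplied by the volume density, equals $a(x,y-x)+e(x,y)$. Here $e$ vanishes for $|x-y|\ge2$, and
\[
|e|\le C|x-y|^{1-n-s},\qquad|\nabla_xe|\le C|x-y|^{-n-s}.
\]
So $x\mapsto\int u_E(y)e(x,y)\,dy$ has modulus of continuity $Ct^{1-s}\log(4/t)\le Ct^{1/2}$. Finally, the sets $\{d>\tau\}$ and $\{|\mathsf A(x)(y-x)|>\tau\}$ differ by a set of volume $O(\tau^{n+1})$, which does not affect the limit in \eqref{eq}. This proves the claim.

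Take $j_1\ge j_0$ so large that $C\sum_{j\ge j_1}2^{-j\alpha}\le\delta/2$. If $\ep$ and $r_*$ are small, then $E$ is flat around $x_0$ at the scales $1,\dots,2^{-j_1}$, with normal the parallel transport of $\nu$. By Proposition \ref{flat} and induction, it is flat at all dyadic scales.

The normals $\nu_{2^{-j}}$ converge to a vector $\nu(x_0)$ within $\delta$ of $\nu$, and $u_E(x)=\sign(x\cdot\nu(x_0))$ outside $\{|x\cdot\nu(x_0)|\le C|x|^{1+\alpha}\}$. This holds at every $x_0\in\partial E\cap B_{2r}(p)$ with the same constant, which gives the conclusion.
\end{proof}

\subsection{Convergence to the nodal set}

Proposition \ref{clean} confines $\partial E_k$ to a layer of width $s_k\log(1/s_k)$ around a regular part of $\{h_k=0\}$. To apply Theorem \ref{main3} at scale $s_k$ we need width $o(s_k)$. The next proposition provides it.

\begin{proposition}\label{thin}
In the setting of Theorem \ref{main1}, let $p\in\Omega$ satisfy $h(p)=0$ and $\nabla h(p)\ne0$. After passing to a further subsequence, there is $\kappa\in\R$ such that, for every sequence $z_k\to p$,
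\[
\limsup_k\frac{h_k(z_k)}{\beta_{s_k}}\le\kappa\ \ \text{if }z_k\in\overline{E_k^c},\qquad
\liminf_k\frac{h_k(z_k)}{\beta_{s_k}}\ge\kappa\ \ \text{if }z_k\in\overline{E_k}.
\]
\end{proposition}

\begin{proof}
Choose $\rho$ so small that $Q:=\overline{B_{4\rho}(p)}\subset\Omega$ and $\nabla h\neq0$ on $Q$. Pass to a subsequence with $b_{E_k}(p)\to b_\infty$, and set
\[
\mathcal A:=\pv\int_M\sign(h(y))\,k_0(p,y)\,d\mu(y),\qquad\kappa:=-\mathcal A-b_\infty .
\]
Let $\delta_k:=C_*s_k\log(1/s_k)$ be the bound in Proposition \ref{clean}, and let $z_k\in\overline{E_k^c}$. We may assume that $h_k(z_k)\ge-\delta_k$, since $\delta_k/\beta_{s_k}\to\infty$.

Let $y_k$ maximize the function
\[
\varphi_k:=h_k-\sqrt{\delta_k}\,d(\cdot,z_k)^2
\]
over $\overline{E_k^c}\cap Q$. Since $h_k(y_k)\le\delta_k$, we have $d(y_k,z_k)^2\le2\sqrt{\delta_k}$, and so $y_k\to p$. The set $\{\varphi_k>\varphi_k(y_k)\}\cap Q$ is contained in $E_k$, and $\nabla\varphi_k\ne0$ on $Q$ for large $k$. Hence $y_k\in\partial E_k$, and Lemma \ref{EL} gives
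\[
\pv\int_M\sign\big(\varphi_k(y)-\varphi_k(y_k)\big)\,k_{s_k}(y_k,y)\,d\mu(y)+\frac{h_k(y_k)}{\beta_{s_k}}+b_{E_k}(y_k)\le0 .
\]
Now $\varphi_k\to h$ in $C^2(Q)$. By \eqref{odd} near $y_k$, and by dominated convergence away from $y_k$, the integral tends to $\mathcal A$. Also $b_{E_k}(y_k)\to b_\infty$. Since $h_k(z_k)=\varphi_k(z_k)\le\varphi_k(y_k)\le h_k(y_k)$, the first inequality follows.

The second one is the first one for $E_k^c$, for which $h$, $\mathcal A$ and $b_\infty$ all change sign.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
The convergence of $h_k$ and the last statement are in Lemma \ref{long}.

The first sentence of (i) follows from Proposition \ref{clean}. It shows that the limit points of $\partial E_k$ in $\Omega$ are zeros of $h$. Conversely, by unique continuation and the strong maximum principle, $h$ takes both signs in every ball around one of its zeros. Such a ball eventually meets both $E_k$ and $E_k^c$ in positive measure, so it meets $\partial E_k$.

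For (ii), it suffices to show that every sequence $x_k\in\partial E_k\cap Q$ has a subsequence along which the conclusions hold at $x_k$. We may assume that $x_k\to p$. Then $h(p)=0$ by (i), and so $\nabla h(p)\ne0$. Proposition \ref{thin} gives $h_k(x_k)/\beta_{s_k}\to\kappa$, which is the bound on $h_k$.

In normal coordinates at $x_k$,
\[
h_k(x)-h_k(x_k)=\nabla h_k(x_k)\cdot x+O(s_k^2)\qquad\text{in }B_{4s_k}.
\]
Let $\nu$ be the direction of $\nabla h_k(x_k)$. By Proposition \ref{thin}, we have $x\cdot\nu\le o(s_k)$ on $\overline{E_k^c}\cap B_{4s_k}$ and $x\cdot\nu\ge-o(s_k)$ on $\overline{E_k}\cap B_{4s_k}$. By Lemma \ref{long}, the condition on the far field in Theorem \ref{main3} holds with $r=s_k$ and a fixed $\Lambda$. So, for each $\delta>0$, that theorem applies at $x_k$ for all large $k$. This proves (ii).
\end{proof}

\begin{remark}\label{holder}
The proof also shows that $\nu_k$ has $C^{0,1/4}$ seminorm at most $Cs_k^{-1/4}$ in balls of radius $s_k$.
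\end{remark}

\begin{proof}[Proof of Theorem \ref{main2}]
By the semigroup property, $e^{t\Delta}\theta_M=\theta_M$. The functions $\theta_M\pm h$ are nonnegative and harmonic, so $e^{t\Delta}(\theta_M\pm h)\le\theta_M\pm h$ by the minimality of the heat semigroup \cite{Gr}. Therefore $e^{t\Delta}h=h$, and
\[
\int_MT_s(x,y)h(y)\,d\mu(y)=\frac{h(x)}{\Gamma(1-s/2)} .
\]
The functions $u_D$, with $D$ measurable, are weak-$*$ dense in the unit ball of $L^\infty(M)$. Fix a dense sequence $(x_i)$ in $M$, and choose $D_s$ with
\[
\Big|h_{s,D_s}(x_i)-\frac{h(x_i)}{\Gamma(1-s/2)}\Big|\le s\qquad\text{for all }i\le1/s .
\]
Let $U\supset\Omega$ be a bounded smooth domain, and let $E_s$ minimize $P_s(\cdot,U)$ among the sets equal to $D_s$ outside $U$. It exists by the direct method, since $\K_s(U,U^c)<\infty$ and $H^{s/2}$ embeds compactly in $L^2$ on compact sets. By Lemma \ref{long}, $h_{s,E_s}-h_{s,D_s}\to0$ pointwise and the far fields are locally equicontinuous. Hence $h_{s,E_s}\to h$.
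\end{proof}

\begin{proof}[Proof of Corollary \ref{liouville}]
If $M$ has the Liouville property, $h$ is a nonzero constant, and Theorem \ref{main1}(i) applies. Otherwise there is a harmonic function that changes sign and satisfies $|h|\le1=\theta_M$. Apply Theorems \ref{main2} and \ref{main1}(i) in a ball centered at one of its zeros.
\end{proof}

\section{Asymptotics: hyperbolic space}\label{s4}

In this section $M=\HH^n$ with $n\ge3$. The kernels $\K_s,k_s,R_s,T_s$ depend only on the distance. By homogeneity, the constants in Lemma \ref{split} and Proposition \ref{clean} are global.

\subsection{Existence and the far field}

Call a half-space \emph{inner} if its closed ideal boundary lies in $A$, and \emph{outer} if it lies in $\Sp^{n-1}\setminus\overline A$.

\begin{lemma}\label{hull}
There is an $s$-minimizing set that spans $A$. Every such set contains all inner half-spaces and is disjoint from all outer ones.
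\end{lemma}

\begin{proof}
Let $\Pi$ be a half-space and $E$ a set with $\mu(E\setminus\Pi)>0$. Suppose that $G:=\Pi\setminus E$ is bounded, that $\K_s(G,E)<\infty$, and that the inequality in \eqref{super} holds for $G$. We claim that $\mu(G)=0$.

Write $\Pi=\{\varphi>0\}$, where $\varphi$ is the nearest point projection onto a geodesic orthogonal to $\partial\Pi$. The level sets of $\varphi$ are totally geodesic. By reflection, $\xi(x,y):=\sign(\varphi(y)-\varphi(x))$ satisfies $\int_{d>\tau}\xi\K_s\,d\mu(y)=0$ for all $x$ and $\tau$. As in Lemma \ref{calib}, $\int_G\int_{G^c}\xi\K_s=0$, and this implies $\K_s(G,\Pi^c)\le\K_s(G,\Pi\setminus G)$. Hence
\[
\K_s(G,\Pi\setminus G)+\K_s(G,E\setminus\Pi)=\K_s(G,E)\le\K_s(G,E^c\setminus G)\le\K_s(G,\Pi^c)\le\K_s(G,\Pi\setminus G).
\]
So $\K_s(G,E\setminus\Pi)=0$, and the claim follows.

If $E$ spans $A$ and $\Pi$ is inner, then $\Pi\setminus E$ is bounded, by compactness of the ideal boundary of $\Pi$. The claim, applied to $E$ and to $E^c$, gives the second statement of the lemma.

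For existence, let $E_j$ minimize $P_s(\cdot,B_j)$ among the sets that agree outside $B_j$ with the union of the inner half-spaces. By the claim, $E_j$ contains the inner half-spaces and avoids the outer ones. For each ball $B$ and large $j$, minimality gives $P_s(E_j,B)\le2\K_s(B,B^c)$. So a subsequence converges a.e.\ to a set $E$, which spans $A$.

If $F=E$ outside $B$, compare $E_j$ with $(F\cap B)\cup(E_j\setminus B)$ to get
\[
P_s(E_j,B)\le P_s(F,B)+2\K_s\big(B,(E_j\triangle E)\setminus B\big).
\]
The last term tends to zero by dominated convergence. By Fatou's lemma, $E$ is minimizing.
\end{proof}

Let $D(x)$ be the Euclidean distance from $x$ to $\partial A$, and define
\[
w(x):=\int_{\partial A}\Big(\frac{1-|x|^2}{|x-\zeta|^2}\Big)^{n-2}d\mathcal H^{n-2}(\zeta).
\]
The integrand is $e^{-(n-2)\mathsf b}$ for a Busemann function $\mathsf b$, so $\Delta w=-(n-2)w$. Since $\partial A$ is a smooth compact manifold of dimension $n-2\ge1$, the function $w$ is comparable to $\big((1-|x|)/D(x)\big)^{n-2}$. In particular it is bounded, and $e^{t\Delta}w=e^{-(n-2)t}w$.

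\begin{lemma}\label{farH}
If $E$ is $s$-minimizing and spans $A$, then $|u_E-h_A|\le Cw$ and
\[
\Big\|h_{s,E}-\frac{h_A}{\Gamma(1-s/2)}\Big\|_{C^1(\HH^n)}\le Cs .
\]
\end{lemma}

\begin{proof}
Fix a small $c>0$. Where $1-|x|\ge cD(x)$, the first bound is clear because $w$ is bounded below. Elsewhere, $x$ lies in the half-space over the cap of radius $D(x)/4$ centered at $x/|x|$. This half-space is inner or outer, so Lemma \ref{hull} determines $u_E(x)$. The Poisson formula then gives $|u_E-h_A|\le C\big((1-|x|)/D\big)^{n-1}\le Cw$.

Since $e^{t\Delta}h_A=h_A$, it follows that $e^{t\Delta}u_E-h_A$ and its gradient are $O(e^{-(n-2)t})$ for $t\ge1$. Insert this into \eqref{far}.
\end{proof}

\subsection{Regularity, uniqueness and proof of Theorem \ref{main4}}

\begin{proof}[Proof of Theorem \ref{main4}]
Let $A$ be nondegenerate.

\smallskip
\textbf{Step 1. Regularity.} Let $x_k$ be any sequence with $h_A(x_k)\to0$, and let $\gamma_k$ be isometries with $\gamma_k(x_k)=0$. We claim that a subsequence of $h_A\circ\gamma_k^{-1}$ converges to a harmonic function with nonzero gradient at $0$.

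If $x_k$ stays bounded, this is nondegeneracy. Otherwise we may assume that $|x_k|\to1$, and then $1-|x_k|\ge cD(x_k)$ by the proof of Lemma \ref{farH}. So $\gamma_k(A)$ is a blow-up of $A$ at a point of $\partial A$, and a subsequence converges a.e.\ to a round cap. The harmonic extension of a cap is a function of the signed distance from a hyperplane, with nonvanishing derivative. This proves the claim. In particular, there is $\sigma\in(0,1/2)$ such that $|\nabla h_A|\ge\sigma$ on $\{|h_A|\le\sigma\}$.

Let $E$ be a minimizer spanning $A$. By Proposition \ref{clean} and Lemma \ref{farH}, $u_E=\sign h_A$ outside $\{|h_A|\le Cs\log(1/s)\}$. Given any $s_k\to0$, minimizers $E_k$ spanning $A$ and points $x_k\in\partial E_k$, we can apply Theorem \ref{main1}(ii) to $\gamma_k(E_k)$, thanks to the claim.

It follows that for small $s$ the whole of $\partial E$ is a $C^{1,1/4}$ hypersurface, contained in $\{|h_A|\le Cs\}$, whose normal is uniformly close to $\nabla h_A/|\nabla h_A|$. The bound of Remark \ref{holder} holds at each of its points.

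Let $\Phi_\tau$ be the flow of
\[
X:=\eta(|h_A|/\sigma)\,\frac{\nabla h_A}{|\nabla h_A|^2},
\]
a field with bounded derivatives of all orders. This flow identifies $\{|h_A|<\sigma/2\}$ with $Z\times(-\sigma/2,\sigma/2)$, where $Z=\{h_A=0\}$ and the second coordinate is $t=h_A$. Each flow line crosses $\partial E$ exactly once. So in this layer $E=\{t>v(z)\}$, with $|v|\le Cs$.

\smallskip
\textbf{Step 2. Uniqueness.} Since $s<1/4$, the principal value
\[
\mathcal H_E(x):=\pv\int u_E(y)\,k_s(x,y)\,d\mu(y)
\]
exists and is continuous on $\partial E$. The points of $\partial E$ touched by a ball from a given side are dense. So Lemma \ref{EL} gives
\begin{equation}\label{pointwise}
\mathcal H_E+F_E=0\quad\text{on }\partial E .
\end{equation}

Let $E'=\{t>v'\}$ be a second solution, and set $\delta:=\sup|v-v'|\le Cs$. Exchanging the two sets if needed, we find $z_j\in Z$ with $v(z_j)-v'(z_j)\to\delta$. Put $x_j:=(z_j,v(z_j))$ and $x_j':=(z_j,v'(z_j))$. We have
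\begin{equation}\label{sandwich}
\Phi_\delta(E')\subset E\subset\Phi_{-\delta}(E'),\qquad d\big(x_j,\Phi_\delta(x_j')\big)\to0 .
\end{equation}
We keep $s$ fixed and compare \eqref{pointwise} at $x_j$ and at $x_j'$.

First, the part of each principal value where $d<\tau$ tends to zero with $\tau$, uniformly in $j$, by the $C^{1,1/4}$ bounds. Using \eqref{sandwich} on the part where $d\geq\tau$, we obtain
\begin{equation}\label{u1}
\mathcal H_E(x_j)\ge\mathcal H_{\Phi_\delta(E')}\big(\Phi_\delta(x_j')\big)-o(1).
\end{equation}

Second, change variables by $\Phi_\delta$ in the right-hand side of \eqref{u1}, and use normal coordinates $y$ at $x_j'$. Let $B$ be the differential of $\Phi_\delta$ at $x_j'$, in parallel orthonormal frames, so that $|B-I|\le C\delta$. On $\{|y|\le2\rho\}$, the new kernel differs from that of $\mathcal H_{E'}(x_j')$ by
\[
\det B\,|By|^{-n-s}-|y|^{-n-s}+O(\delta|y|^{1-n-s}).
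\]
The leading part is even and at most $C\delta|y|^{-n-s}$ in size. When integrating it, we may subtract from $u_{E'}$ the sign function of the tangent half-space. By Remark \ref{holder},
\begin{equation}\label{u2}
\begin{aligned}
\big|\mathcal H_{\Phi_\delta(E')}(\Phi_\delta(x_j'))-\mathcal H_{E'}(x_j')\big|&\le C\delta+C\delta\int_0^{2\rho}\min\{1,(\varrho/s)^{1/4}\}\frac{d\varrho}{\varrho^{1+s}}\\
&\le C\delta\log(1/s).
\end{aligned}
\end{equation}

Third, we compare the forcing terms. Let $N:=|R_s|+T_s/\beta_s$. By \eqref{sandwich}, $|u_E-u_{E'}|\le u_{E'}\circ\Phi_\delta-u_{E'}\circ\Phi_{-\delta}$. A change of variables gives
\[
|F_E-F_{E'}|(x)\le\int N(x,y)\,|u_E-u_{E'}|(y)\,d\mu(y)\le C\delta\int_{\supp X}\big(N+|\nabla_yN|\big)\,d\mu(y).
\]
The contribution of $R_s$ to the last integral is bounded, by Lemma \ref{split} and the symmetry of $R_s$. For $t\ge1$, the local gradient and Harnack estimates give
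\[
H_M(x,y,t)+|\nabla_yH_M(x,y,t)|\le CH_M(x,y,t+1).
\]
Also $\chi_{\supp X}\le Cw$, by Lemma \ref{farH}. So the contribution of $T_s/\beta_s$ is at most $C\int_1^\infty e^{-(n-2)t}dt$. Thus $|F_E-F_{E'}|\le C\delta$.

By Lemma \ref{farH}, the function $F_E-h_A/(\beta_s\Gamma(1-s/2))$ has bounded Lipschitz constant. Since $h_A(x_j)-h_A(x_j')\to\delta$ and $d(x_j,x_j')\le C\delta$, we conclude that
\begin{equation}\label{u3}
F_E(x_j)-F_{E'}(x_j')\ge\frac{\delta}{\beta_s\Gamma(1-s/2)}-C\delta-o(1).
\end{equation}

Combining \eqref{pointwise} with \eqref{u1}, \eqref{u2} and \eqref{u3}, and letting $j\to\infty$, we get
\[
0\ge\delta\Big(\frac{c}{s}-C\log(1/s)\Big)
\]
with $c>0$. For small $s$ this forces $\delta=0$. Together with Lemma \ref{hull} and Step 1, this proves (i).

\smallskip
\textbf{Step 3. Genericity.} Let $h_\lambda$ be the harmonic extension associated with $\{\psi>\lambda\}$, and let $P$ be the Poisson kernel. The function $h_\lambda(x)$ is smooth on $\HH^n\times I$, and
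\[
\partial_\lambda h_\lambda(x)=-2\int_{\{\psi=\lambda\}}\frac{P(x,\zeta)}{|\nabla\psi(\zeta)|}\,d\mathcal H^{n-2}(\zeta)<0 .
\]
So $\{(x,\lambda):h_\lambda(x)=0\}$ is the graph of a smooth function $\lambda(x)$ on an open subset of $\HH^n$. The critical points of this function are exactly the critical zeros of the functions $h_\lambda$. Sard's theorem gives (ii).
\end{proof}

\section{Appendix}

\subsection{The short-time part of the kernel}\label{a1}

\begin{proof}[Proof of Lemma \ref{split}]
Let $G_t(d):=(4\pi t)^{-n/2}e^{-d^2/4t}$, and set $D_t(x,y):=H_M(x,y,t)-\eta(d/\rho)G_t(d)$. We claim that, for $x$ near $Q$ and $t\le1$,
\begin{equation}\label{Dt}
\int_M|D_t|\,d\mu(y)\le Ct,\qquad\int_M|\nabla_xD_t|\,d\mu(y)\le C\sqrt t .
\end{equation}

For $d\le2\rho$ we use the Minakshisundaram--Pleijel expansion
\[
H_M=G_t(d)\sum_{j=0}^Nt^ja_j(x,y)+O(t),
\]
which holds in $C^1$ for large $N$, with smooth $a_j$ and $a_0=1+O(d^2)$. See \cite[Chapter 2]{BGV} for closed manifolds. The expansion is local, because two heat kernels whose metrics agree on an open set differ there by a bounded solution with zero initial data. It gives
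\[
|D_t|+\sqrt t\,|\nabla_xD_t|\le Ct^{1-n/2}e^{-d^2/8t}+Ct ,
\]
which proves \eqref{Dt} for the integrals over $B_{2\rho}(x)$.

Now let $|\phi|\le1$ vanish on $B_{2\rho}(x)$. Extended by zero for $t\le0$, the function $e^{t\Delta}\phi$ is a bounded solution of the heat equation in $B_{2\rho}(x)\times\R$. By interior estimates, $|e^{t\Delta}\phi(x)|+|\nabla e^{t\Delta}\phi(x)|\le Ct$. By duality, the integral of $H_M+|\nabla_xH_M|$ over $M\setminus B_{2\rho}(x)$ is at most $Ct$. This completes the proof of \eqref{Dt}.

Since $c_s\int_0^\infty G_t(d)\,t^{-1-s/2}dt=\beta_sd^{-n-s}$, we have
\[
R_s=\frac{c_s}{\beta_s}\Big(\int_0^1D_t\,\frac{dt}{t^{1+s/2}}-\eta(d/\rho)\int_1^\infty G_t(d)\,\frac{dt}{t^{1+s/2}}\Big).
\]
The first term is controlled by \eqref{Dt}. The second is supported in $\{d\le\rho\}$ and is bounded in $C^1$.
\end{proof}

\subsection{Improvement of flatness}\label{a2}

We use the following standard facts. On $\R^{n-1}$ let
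\[
\mathcal L\psi(x'):=\pv\int\frac{\psi(y')-\psi(x')}{|y'-x'|^{n+s}}\,dy',\qquad s\in[0,1/8].
\]
This is a negative multiple of $(-\Delta)^{(1+s)/2}$. Its order lies in $[1,9/8]$, so it does not degenerate at $s=0$. We write $B'_r$ for balls in $\R^{n-1}$.
\begin{itemize}
\item[(F1)] If $V\in L^\infty(\R^{n-1})$ and $\gamma\in C^3(B'_2)$, there is a bounded function $\psi\in C^2(B_1')$ with $\mathcal L\psi=\gamma$ in $B'_1$ and $\psi=V$ outside $B_1'$. Moreover $|D^2\psi|\le C(n)(\|V\|_{L^\infty}+\|\gamma\|_{C^3})$ in $B'_{1/2}$. See \cite{Bu,RO}.
\item[(F2)] The function $\mathfrak b(x'):=(1-|x'|^2)^{(s-1)/2}$ in $B_1'$, extended by zero, satisfies $\mathcal L\mathfrak b=0$ in $B_1'$. See \cite{Bo}.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{flat}]
Suppose that the statement fails along sequences $E_k,\mathsf A_k,f_k,s_k$ and $j_k\to\infty$. We may assume that $s_k\to s\in[0,1/8]$. Set $r_k:=2^{-j_k}$ and $\ep_k:=r_k^\alpha$.

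Dilate by $1/r_k$, and rotate so that $\nu_{r_k}=e_n$. We keep the names $E_k$ and $f_k$ for the rescaled objects, and write $u_k$ and $a_k$ for the rescaled sign function and kernel. Summing the differences between consecutive normals, we find that
\begin{equation}\label{growth}
u_k(x)=\sign x_n\quad\text{a.e. in }\{|x_n|>C_0\ep_k(1+|x|)^{1+\alpha}\},
\end{equation}
with $C_0=C_0(n)\ge1$. For $|x|\ge1/r_k$ this condition is empty. For $x$ in a bounded set,
\begin{equation}\label{freeze}
|f_k(x)-f_k(0)|\le Cr_k^{1/2}=o(\ep_k),\qquad|a_k(x,z)-a_k(0,z)|\le Cr_k|z|^{-n-s_k}.
\end{equation}
The kernels $a_k(x,z)$ are even in $z$ and vanish for $|z|>2/r_k$. Also $a_k(0,z)=\eta(r_k|z|)|z|^{-n-s_k}$.

\smallskip
\textbf{Step 1. The limit objects.} Along a subsequence, the stretched boundaries
\[
\{(x',x_n/\ep_k):x\in\partial E_k\}
\]
converge locally in the Hausdorff sense to a closed set $\mathcal S$. By \eqref{growth}, $\mathcal S$ meets every vertical line and lies in $\{|x_n|\le C_0(1+|x'|)^{1+\alpha}\}$. Let $v^*(x')$ and $v_*(x')$ be its largest and smallest heights over $x'$. These functions are upper and lower semicontinuous, respectively.

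The column averages
\[
\frac1{2\ep_k}\int_{-4}^4\big(\sign t-u_k(x',t)\big)\,dt
\]
are bounded on $B_4'$. Along a subsequence they converge weakly-$*$ to a function $V$, with $v_*\le V\le v^*$ a.e.\ in $B_4'$. We extend $V$ by zero.

Let $\mathcal C:=B'_4\times(-4,4)$. For $x\in B_3$ define
\[
\gamma_k(x):=\frac1{\ep_k}\int_{\R^n\setminus\mathcal C}\big(u_k(y)-\sign y_n\big)\,a_k(0,y-x)\,dy,\qquad\lambda_k:=\gamma_k(0)-\frac{f_k(0)}{\ep_k}.
\]
By \eqref{growth}, the support of $u_k-\sign y_n$ meets $\partial B_\varrho$ in area at most $C\ep_k\varrho^{n-1+\alpha}$ for a.e.\ $\varrho\ge1$. Hence, for $1\le i\le4$,
\[
|D^i\gamma_k|\le C\int_1^\infty\varrho^{\alpha-1-i}\,d\varrho\le C(n).
\]
So we may assume that $\gamma_k-\gamma_k(0)$ converges in $C^3(\overline{B_2})$. Let $\gamma$ be the restriction of the limit to $\{x_n=0\}$, so that $\|\gamma\|_{C^3}\le C(n)$.

By \eqref{freeze}, replacing $a_k(0,\cdot)$ by $a_k(x,\cdot)$ in the definition of $\gamma_k(x)$ changes it by at most
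\begin{equation}\label{tailerr}
Cr_k\int_1^{C/r_k}\varrho^{\alpha-1}\,d\varrho\le Cr_k^{1-\alpha}\to0 .
\end{equation}

\smallskip
\textbf{Step 2. The limit inequalities.} Let $\overline{B'_\delta(x_0')}\subset B_1'$, and let $\varphi$ be $C^2$ on this closed ball. Define
\[
\mathcal I:=\pv\int_{B'_\delta(x_0')}\frac{\varphi(y')-\varphi(x_0')}{|y'-x_0'|^{n+s}}\,dy'+\int_{\R^{n-1}\setminus B'_\delta(x_0')}\frac{V(y')-\varphi(x_0')}{|y'-x_0'|^{n+s}}\,dy' .
\]
We claim that, if $\varphi\ge v^*$ on the closed ball with equality at $x_0'$, then
\begin{equation}\label{sub}
2\mathcal I\ge\gamma(x_0')+\limsup_k\lambda_k .
\end{equation}
Symmetrically, if $\varphi\le v_*$ with equality at $x_0'$, then $2\mathcal I\le\gamma(x_0')+\liminf_k\lambda_k$.

To prove \eqref{sub}, we may add to $\varphi$ a small multiple of $|x'-x_0'|^2$, and so assume that the contact is strict. Then there are constants $\tau_k\to0$ such that the graph of $\ep_k(\varphi+\tau_k)$ touches $\partial E_k$ from above at a point $x_k$, with $x_k'\to x_0'$. Above this graph, inside $B'_\delta(x_0')\times(-4,4)$, we have $u_k=1$. So \eqref{eq} holds at $x_k$.

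In \eqref{eq} we subtract from $u_k(y)$ the function $\sign(y_n-x_{k,n})$. It is odd about $x_k$, so it integrates to zero. We then divide by $\ep_k$ and split the integral into three regions. Note that $x_{k,n}/\ep_k\to\varphi(x_0')$.
\begin{itemize}
\item In $B'_\delta(x_0')\times(-4,4)$ we have $u_k\ge\sign\big(y_n-\ep_k(\varphi(y')+\tau_k)\big)$. Integrate first in $y_n$. Near $x_k$, the linear part of $\varphi$ cancels because the kernel is even, and the rest is dominated by $C|y'-x_k'|^{2-n-1/8}$. So this region contributes at least $-2$ times the first integral in $\mathcal I$, up to $o(1)$.
\item In the rest of $\mathcal C$, the integrand is supported in $\{|y_n|\le C\ep_k\}$, where the kernel converges uniformly. The contribution tends to
\[
-2\int_{B_4'\setminus B'_\delta(x_0')}\frac{V(y')-\varphi(x_0')}{|y'-x_0'|^{n+s}}\,dy' .
\]
\item Outside $\mathcal C$, write the difference as $(u_k-\sign y_n)+(\sign y_n-\sign(y_n-x_{k,n}))$. By \eqref{tailerr}, the contribution is
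\[
\gamma_k(x_k)+2\varphi(x_0')\int_{|y'|>4}\frac{dy'}{|y'-x_0'|^{n+s}}+o(1).
\]
\end{itemize}
Adding these and using \eqref{freeze}, we get $-2\mathcal I+\gamma_k(x_k)\le f_k(0)/\ep_k+o(1)$. This is \eqref{sub}.

The functions $v^*$, $v_*$ and $V$ are bounded by $C(n)$ on $B_4'$. So paraboloids of opening $C(n)$ touch $v^*$ from above and $v_*$ from below at points of $B'_{1/2}$. The two inequalities then show that $\limsup_k|\lambda_k|\le C(n)$. We pass to a subsequence with $\lambda_k\to\lambda$.

\smallskip
\textbf{Step 3. The set $\mathcal S$ is a graph over $B_1'$.} By (F1), let $\psi$ solve $2\mathcal L\psi=\gamma+\lambda$ in $B_1'$, with $\psi=V$ outside $B_1'$. We claim that $v^*\le\psi$ in $B_1'$.

Otherwise, for some $\tau>0$, the function $v^*-\psi-\tau\mathfrak b$ has a positive supremum $m$ over $B_1'$. It is attained at an interior point $x_0'$, because $\mathfrak b\to+\infty$ at $\partial B_1'$. Set $\varphi:=\psi+\tau\mathfrak b+m$. Then $V\le v^*\le\varphi$ a.e.\ in $B_1'$, and $V=\varphi-m$ outside $B_1'$. By (F2),
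\[
2\mathcal I\le2\mathcal L\varphi(x_0')-2m\int_{|y'|>1}\frac{dy'}{|y'-x_0'|^{n+s}}<\gamma(x_0')+\lambda ,
\]
which contradicts \eqref{sub}.

In the same way $v_*\ge\psi$. Hence $v^*=v_*=\psi$ in $B_1'$, and by (F1) this function satisfies $|D^2\psi|\le C(n)$ in $B'_{1/2}$.

\smallskip
\textbf{Step 4. Conclusion.} Steps 1--3 used only the equation, \eqref{growth} and \eqref{freeze}. For fixed $R\ge1$, these remain true with the same $C_0$ if we replace $r_k$ by $Rr_k$ and $\ep_k$ by $R^\alpha\ep_k$. This replaces $v^*(x')$ by $R^{-1-\alpha}v^*(Rx')$, and likewise for $v_*$.

Therefore $v^*=v_*=:v$ on $\R^{n-1}$, and $|D^2v|\le C(n)R^{\alpha-1}$ in $B'_{R/2}$ for every $R\ge1$. So $v$ is affine. Since $0\in\partial E_k$, it is linear. By Hausdorff convergence,
\[
\partial E_k\cap B_1\subset\{|x_n-\ep_kv(x')|\le o(\ep_k)\}.
\]
By \eqref{growth}, $u_k=1$ above this slab and $u_k=-1$ below it. Undoing the dilation, $E_k$ is flat at scale $r_k/2$ for large $k$. This is a contradiction.
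\end{proof}

\end{document}
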